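\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Sym}{{\rm Sym}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\End}{{\rm End}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\dbar}{\overline{\partial}}

\begin{document}

\title[Gonality and cubic threefolds]{The gonality of curves on the
intermediate Jacobian of a cubic threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We attach determinantal quadrics to families of
rationally equivalent zero-cycles on an abelian variety. With their
help we prove that the least gonality of a curve on the intermediate
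Jacobian of a very general cubic threefold is four, going beyond
results of Naranjo and Pirola and of Gounelas and Kouvidakis.
\end{abstract}

\maketitle

\section{Introduction}

We give an obstruction to moving a zero-cycle on an abelian variety
within its rational equivalence class. Let $A$ be the generic member of
a family of principally polarized abelian varieties, with
$\End(A)=\mathbb{Z}$, and put $U=H^0(A,\Omega^1_A)$. Suppose that
$f_1,\ldots,f_k$ are maps from a curve $C$ to $A$, not all constant,
such that the class of $[f_1(y)]+\cdots+[f_k(y)]$ in $\CH_0(A)$ does not
depend on $y\in C$. Let $m$ be the dimension of the space of forms in
$U$ whose $k$ pull-backs vanish at a general point of $C$. By solving a
Poisson equation on $C$ we produce a $2\times m$ matrix with entries in
$U$. If $m\geq 2$, then its $2\times 2$ minors are not all zero, and
they lie in the conormal space $N\subset\Sym^2U$ of the family; see
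section \ref{quadrics}. Thus $m\geq 3$ forces a linear syzygy among the
quadrics of $N$.\\

Our application is to the intermediate Jacobian $J(Y)$ of a very
general cubic threefold $Y$. The problem of finding the least gonality
of a curve on an abelian variety has been studied for very general
abelian varieties by Pirola \cite{Pi}, Alzati and Pirola \cite{AP},
Voisin \cite{Vo2} and Martin \cite{Ma}. Gonality can drop under
specialization, so their lower bounds do not apply to $J(Y)$. A theorem
of Naranjo and Pirola \cite{NP} excludes hyperelliptic curves on $J(Y)$,
and Gounelas and Kouvidakis \cite{GK} showed that the Fano surface of
$Y$ is covered by tetragonal curves. This leaves the question whether
$J(Y)$ contains a trigonal curve. (The companion question for the genus,
which we do not treat, is the subject of Problem 30 in \cite{Re}.)

We show that it does not, so that the least gonality is four. In fact,
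an effective zero-cycle of degree at most three on $J(Y)$ is rationally
equivalent to only countably many others. We also find that the least
gonality of a curve on the Kummer variety $J(Y)/\pm1$ is three; see
section \ref{gonality}.\\

\noindent \textbf{Conventions and notations.} We work over $\mathbb{C}$.
An abstract curve is smooth, projective and connected. A curve on a
variety is irreducible but may be singular, and its gonality is that of
its normalization. We use freely that the image of a curve under a
non-constant map has gonality at most that of the curve. A cubic
threefold is called {\it very general} if it has an equation whose
coefficients are algebraically independent over $\mathbb{Q}$.

\section{Conormal spaces and cubic threefolds}
\label{conormal}

In this section we fix our notation for families of abelian varieties
and recall what we need about cubic threefolds. General references are
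\cite{CG} and \cite{Vo1}.\\

Let $\mathcal{A}\rightarrow S$ be a family of principally polarized
abelian varieties of dimension $n$ over a smooth irreducible variety,
and let $A$ be the fiber over $s\in S$. We identify $H^1(A,\mathbb{C})=
U\oplus\overline{U}$ with the space of translation invariant complex
1-forms on $A$, and write $Q$ for the alternating form on it given by
the polarization. The derivative of the Hodge filtration in a direction
$\xi\in T_sS$ is a linear map $U\rightarrow\overline{U}$, which we also
call $\xi$. The expression $Q(\omega,\xi\omega')$ is symmetric in
$\omega,\omega'\in U$, so that $\xi$ defines a linear form on $\Sym^2U$.

\begin{definition}
\label{generic} The {\it conormal space} $N\subset\Sym^2U$ is the common
kernel of these linear forms, for $\xi\in T_sS$. We call $A$ a {\it
generic member} of the family if $\mathcal{A}\rightarrow S$ is defined
over $\Qbar$ and $s$ lies on no proper closed subvariety of $S$ defined
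over $\Qbar$.
\end{definition}

\begin{example}
\label{cubic} Let $S$ be the space of cubic forms $G$ in five variables
which define a smooth threefold $Y\subset\mathbb{P}^4$. The lines on $Y$
form a smooth surface $F$. By \cite{CG} the Abel-Jacobi map
$u:F\rightarrow J(Y)$ is an immersion, hence finite, and it identifies
$J(Y)$ with the Albanese variety of $F$. In particular the varieties
$J(Y)$ form a family of dimension $n=5$ which is defined over $\Qbar$.
If $Y$ is very general, then $J(Y)$ is a generic member.
\end{example}

\begin{proposition}
\label{syzygy} Let $Y$ be a very general cubic threefold. Then
$\End\bigl(J(Y)\bigr)=\mathbb{Z}$, and the multiplication map
$U\otimes N\rightarrow\Sym^3U$ is injective.
\end{proposition}

\proof The monodromy group of the family has finite index in
${\rm Sp}_{10}(\mathbb{Z})$ (cf.\ \cite{Be}). So
$\End\bigl(J(Y)\bigr)=\mathbb{Z}$ outside a countable union of proper
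analytic subsets of $S$. This gives the first assertion for one very
general cubic, and any two of these are conjugate under an automorphism
of $\mathbb{C}$.

Let $R=\bigoplus R_i$ be the quotient of the polynomial ring by the five
partial derivatives of $G$. By \cite{CaG} there are isomorphisms
$U\simeq H^{2,1}(Y)\simeq R_1$ and $\overline{U}\simeq R_4$ under which,
up to non-zero constants, $Q$ becomes the product $R_1\times
R_4\rightarrow R_5\simeq\mathbb{C}$ and a tangent vector to $S$, that
is, a cubic form, acts by multiplication. The pairing $R_2\times
R_3\rightarrow R_5$ is perfect by Macaulay's theorem. Therefore $N$ is
the kernel of $\Sym^2R_1\rightarrow R_2$, which is the span of the
partial derivatives. As $Y$ is smooth, these form a regular sequence.
Their syzygies are then generated by the Koszul relations, whose
coefficients have degree two.\qed

\section{Constant families of zero-cycles}
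\label{cycles}

From now on $A$ is a principally polarized abelian variety of dimension
$n$ with $\End(A)=\mathbb{Z}$. To a curve of rationally equivalent
zero-cycles on $A$ we shall attach a family of endomorphisms of $U$. No
deformation of $A$ is involved at this stage.

\begin{definition}
\label{family} Let $C$ be a curve and let $f=(f_1,\ldots,f_k):
C\rightarrow A^k$ be a non-constant morphism. We say that $f$ has {\it
constant class} if the class of $\sum_i[f_i(y)]$ in $\CH_0(A)$ is
independent of $y\in C$.
\end{definition}

Fix such an $f$ and consider the sheaf
$$
\mathcal{U}={\rm ker}\bigl(U\otimes\mathcal{O}_C\rightarrow
K_C^{\oplus k}\bigr),\hskip0.5cm
\omega\mapsto(f_1^*\omega,\ldots,f_k^*\omega)\,.
$$
The image of this map is torsion free, so $\mathcal{U}$ is a subbundle
of $U\otimes\mathcal{O}_C$. We denote its rank by $m(f)$. Each fiber
$\mathcal{U}_y$ is a subspace of $U$, and for $\omega\in\mathcal{U}_y$
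all the forms $f_i^*\omega$ vanish at $y$. Rationally equivalent
zero-cycles have the same sum in $A$. Hence $\sum_if_i^*\omega=0$ for
all $\omega\in U$, and
\begin{equation}
\label{rank} m(f)\geq n-k+1\,.
\end{equation}

\noindent \textbf{The construction.} For $\omega\in U$ and
$\eta\in\overline{U}$ put
$$
h(\omega,\eta)=\sum_{i=1}^kf_i^*(\omega\wedge\eta)\,,\hskip0.5cm
\langle\omega,\eta\rangle=\int_Ch(\omega,\eta)\,.
$$
Since $A$ has Picard number one, the hard Lefschetz theorem shows that
the Hodge classes in $H_2(A,\mathbb{Q})$ are the multiples of $Q$. The
cycle $\sum_if_{i*}C$ is effective and non-zero, so
\begin{equation}
\label{multiple} \langle\omega,\eta\rangle=c\,Q(\omega,\eta)\hskip0.5cm
\text{for some } c\neq0\,.
\end{equation}
In particular $\langle\,\,,\,\rangle$ is a perfect bilinear pairing
between $U$ and $\overline{U}$.

Choose a smooth 2-form $\nu$ on $C$ of integral 1. There is a unique
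smooth function $\Phi(\omega,\eta)$ on $C$ with
\begin{equation}
\label{poisson} \dbar\partial\Phi(\omega,\eta)=h(\omega,\eta)-
\langle\omega,\eta\rangle\,\nu\,,\hskip0.5cm
\int_C\Phi(\omega,\eta)\,\nu=0\,,
\end{equation}
and it is bilinear in $\omega$ and $\eta$. We may therefore define a
smooth $(1,0)$-form $\Psi$ on $C$ with values in $\End(U)$ by
$$
\langle\Psi\omega,\eta\rangle=\partial\Phi(\omega,\eta)\,.
$$
Evaluating on a non-zero tangent vector at $y\in C$ we get an
endomorphism $\Psi_y$ of $U$. The choice of the vector only changes it
by a non-zero factor.

\begin{proposition}
\label{nonscalar} Assume that $m(f)\geq1$. Then there is a point
$y\in C$ at which the restriction of $\Psi_y$ to $\mathcal{U}_y$ is not
a scalar multiple of the inclusion $\mathcal{U}_y\subset U$.
\end{proposition}

\proof Suppose not. Then $\Psi$ acts on $\mathcal{U}$ as multiplication
by a scalar $(1,0)$-form $\lambda$, which is smooth on all of $C$
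because $\mathcal{U}$ is a non-zero subbundle. Near any point of $C$ we
can find a holomorphic section $e=\sum_je_j\omega_j$ of $\mathcal{U}$,
with $\omega_j\in U$, and an $\eta\in\overline{U}$ such that the
holomorphic function $\langle e,\eta\rangle$ has no zeros. Applying
$\dbar$ to the identity
$$
\sum_je_j\,\partial\Phi(\omega_j,\eta)=\langle e,\eta\rangle\,\lambda
$$
and using \eqref{poisson}, we find
$$
\sum_je_j\,h(\omega_j,\eta)-\langle e,\eta\rangle\,\nu=
\langle e,\eta\rangle\,\dbar\lambda\,.
$$
The sum on the left is zero, since $\sum_je_jf_i^*\omega_j=0$ for every
$i$. Thus $d\lambda=\dbar\lambda=-\nu$ everywhere on $C$, which
contradicts Stokes' theorem.\qed

\section{Quadrics in the conormal space}
\label{quadrics}

We keep the notation of the last section, and assume in addition that
$A$ is a generic member of a family $\mathcal{A}\rightarrow S$. Then $f$
deforms along with $A$, and this will tie $\Psi$ to the conormal space.
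Fix a tangent vector $\xi\in T_sS$.

\begin{lemma}
\label{spread} There are a disc $\Delta$ with coordinate $t$, a
holomorphic map $(\Delta,0)\rightarrow(S,s)$ with derivative $\xi$, a
smooth family of curves $\mathcal{C}\rightarrow\Delta$ with a section
and with $C_0=C$, and extensions $f_i:\mathcal{C}\rightarrow
\mathcal{A}_\Delta$ over $\Delta$, such that the graphs satisfy
\begin{equation}
\label{relation} M\sum_i\Gamma_{f_{i,t}}-\sum_jn_jZ_{j,t}=0\hskip0.5cm
\text{in } \CH_1(C_t\times A_t)
\end{equation}
for all $t\in\Delta$. Here $M>0$ and the $n_j$ are integers, and
$Z_{j,t}$ is the push-forward of the fiber of a smooth family of curves
$\mathcal{D}_j\rightarrow\Delta$ under a map $\mathcal{D}_j\rightarrow
\mathcal{C}\times_\Delta\mathcal{A}_\Delta$, one of whose two components
is constant on the fibers.
\end{lemma}

\proof Pick $y_0\in C$. The cycle $\sum_i\bigl(\Gamma_{f_i}-C\times
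\{f_i(y_0)\}\bigr)$ restricts to zero in $\CH_0(\{y\}\times A)$ for
every $y$. By the principle of Bloch and Srinivas (cf.\ \cite{BS} and
\cite{Vo1}, vol.\ II, Theorem 10.19), a positive multiple of it is
rationally equivalent to a cycle supported on finitely many fibers
$\{y\}\times A$. This is a relation of the form \eqref{relation} on
$C\times A$.

The curves, the maps, the point $y_0$ and the rational equivalence are
all defined over a finitely generated extension $K\subset\mathbb{C}$ of
$\Qbar(S)$, where the latter field is embedded in $\mathbb{C}$ by means
of $s$. They spread out over a $\Qbar$-variety $B$ with function field
$K$. After shrinking $B$ we have a smooth morphism $B\rightarrow S$, the
families of curves are smooth, and the relation holds in every fiber.
The inclusion $K\subset\mathbb{C}$ is a complex point of $B$ above $s$
whose fiber is the original configuration. Take for $\Delta$ a disc in
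$B(\mathbb{C})$ through this point, in a direction lifting $\xi$.\qed\\

Let $\mathcal{J}\rightarrow\Delta$ be the relative Jacobian of
$\mathcal{C}$ and let $\iota:\mathcal{C}\rightarrow\mathcal{J}$ be the
Abel map given by the section. Trivializing the period lattices, we
obtain isomorphisms of families of real tori $\mathcal{J}\simeq
\Delta\times T'$ and $\mathcal{A}_\Delta\simeq\Delta\times T$. The maps
$(\iota,f_i)$ then induce smooth maps $g_i:\mathcal{C}\rightarrow
T'\times T$. We regard the elements of $U$ as invariant forms on $T$.

\begin{lemma}
\label{volume} Let $\tau=\alpha\wedge\omega\wedge\omega'$, where
$\alpha$ is an invariant complex 1-form on $T'$ and
$\omega,\omega'\in U$. Let $v$ be a real vector field on $\mathcal{C}$
along $C$ with $dt(v)=1$. Then
$$
\sum_i\int_Cv\,\lrcorner\,g_i^*\tau=0\,.
$$
\end{lemma}

\proof Let $Z_t$ be the push-forward to $J(C_t)\times A_t$ of the cycle
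in \eqref{relation}. Its Abel-Jacobi invariant is zero. So $Z_t$ bounds
an integral 3-chain $V_t$ on which all invariant forms of types $(3,0)$
and $(2,1)$ have integral zero. By conjugation the same holds for all
invariant 3-forms.

For small real $r\geq0$ let $W_r$ be the 3-chain in $T'\times T$ swept
out by the cycles $Z_t$, $0\leq t\leq r$. Then $W_r-V_r+V_0$ is an
integral cycle, so $\int_{W_r}\tau$ lies in the countable group of
periods of $\tau$. It is continuous in $r$, hence identically zero.

Now differentiate at $r=0$. The graphs contribute $M$ times the sum in
the statement, and we claim that the $\mathcal{D}_j$ contribute nothing.
If the map to $\mathcal{A}_\Delta$ is constant on the fibers, then over
$[0,r]$ the 2-form $\omega\wedge\omega'$ is pulled back from an
interval, and so vanishes. If the map to $\mathcal{C}$ is constant on
the fibers, then $\alpha$ is pulled back from the interval, and the
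contribution is a multiple of the integral of $\omega\wedge\omega'$ over
the central fiber of $\mathcal{D}_j$. This is zero, because
$\omega\wedge\omega'$ has type $(2,0)$ on $A$.\qed

\begin{lemma}
\label{adjoint} For $\omega,\omega'\in U$ there is a smooth $(1,0)$-form
$\beta$ on $C$ such that
\begin{itemize}
\item[a)] $\dbar\beta=h(\omega',\xi\omega)-h(\omega,\xi\omega')$;
\item[b)] $\int_C\overline{\sigma}\wedge\beta=0$ for all
$\sigma\in H^0(C,K_C)$;
\item[c)] $\beta$ vanishes at every point $y$ with
$\omega,\omega'\in\mathcal{U}_y$.
\end{itemize}
\end{lemma}

\proof The spaces $U_t=H^0(A_t,\Omega^1)$ form a holomorphic family of
subspaces of $H^1(T,\mathbb{C})$. Choose a holomorphic section
$\omega(t)\in U_t$ with $\omega(0)=\omega$. After subtracting $t$ times
another section, we may assume that $\dot\omega(0)$ lies in
$\overline{U}$, so that $\dot\omega(0)=\xi\omega$. Let $\tilde\omega$ be
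the 1-form on $\Delta\times T$ which at $(t,x)$ is the pull-back of
$\omega(t)$ from $T$. Then $d\tilde\omega=dt\wedge\dot\omega(t)$. The
sections $\Delta\times\{x\}$ of $\mathcal{A}_\Delta$ are holomorphic,
being given by constant real combinations of periods. As $\tilde\omega$
vanishes on them and has type $(1,0)$ on the fibers, it has type $(1,0)$
on $\mathcal{A}_\Delta$. Define $\tilde\omega'$ in the same way.

The form $\Omega=\sum_if_i^*(\tilde\omega\wedge\tilde\omega')$ has type
$(2,0)$ on the surface $\mathcal{C}$. So we can write
$\Omega=dt\wedge\tilde\beta$ with $\tilde\beta$ smooth of type $(1,0)$.
Let $\beta$ be the restriction of $\tilde\beta$ to $C$. At the points of
$C$ we have
$$
-dt\wedge d\tilde\beta=d\Omega=dt\wedge\sum_i
f_i^*(\xi\omega\wedge\omega'+\omega\wedge\xi\omega')\,.
$$
Contracting with $v$ and restricting to $C$ gives a).

For b), let $\alpha$ be the invariant form on $T'=J(C)$ which induces
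$\overline{\sigma}$ on $C$. In the notation of Lemma \ref{volume} we
have $\sum_ig_i^*\tau=\iota^*\alpha\wedge dt\wedge\tilde\beta$ at the
points of $C$. The contraction of this form with $v$ restricts to
$-\overline{\sigma}\wedge\beta$, so that lemma applies.

Finally, if $\omega,\omega'\in\mathcal{U}_y$, then at $y$ the
$(1,0)$-forms $f_i^*\tilde\omega$ and $f_i^*\tilde\omega'$ vanish on the
tangent space of $C$. They are therefore multiples of $dt$, and $\Omega$
vanishes at $y$.\qed

\begin{proposition}
\label{minor} For all $y\in C$ and $\omega,\omega'\in\mathcal{U}_y$ the
quadric $\omega\cdot\Psi_y\omega'-\omega'\cdot\Psi_y\omega$ belongs to
$N$.
\end{proposition}

\proof Take $\beta$ as in Lemma \ref{adjoint} and put
$$
\beta'=\partial\Phi(\omega',\xi\omega)-\partial\Phi(\omega,\xi\omega')\,.
$$
By \eqref{multiple} we have $\langle\omega',\xi\omega\rangle=
\langle\omega,\xi\omega'\rangle$. So \eqref{poisson} and a) show that
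$\beta-\beta'$ is holomorphic. Property b) holds for $\beta'$ by Stokes'
theorem, and hence for $\beta-\beta'$. Taking $\sigma=\beta-\beta'$ we
conclude that $\beta=\beta'$. Now c) reads
$$
\langle\Psi_y\omega',\xi\omega\rangle-
\langle\Psi_y\omega,\xi\omega'\rangle=0\,.
$$
By \eqref{multiple} this says that $\xi$ annihilates the quadric in
question. The quadric does not depend on $\xi$, and $\xi\in T_sS$ was
arbitrary.\qed

\begin{theorem}
\label{matrix} Let $A$ be a generic member of a family of principally
polarized abelian varieties, with $\End(A)=\mathbb{Z}$ and conormal
space $N$. Let $f:C\rightarrow A^k$ have constant class and assume that
$m=m(f)\geq2$. Then there is a matrix
$$
\left(\begin{matrix}\omega_1&\cdots&\omega_m\\
\psi_1&\cdots&\psi_m\end{matrix}\right)
$$
with entries in $U$ and with $\omega_1,\ldots,\omega_m$ linearly
independent, whose $2\times2$ minors lie in $N$ and are not all zero. If
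$U\otimes N\rightarrow\Sym^3U$ is injective, then $m=2$.
\end{theorem}

\proof Choose $y$ as in Proposition \ref{nonscalar}, take a basis
$\omega_1,\ldots,\omega_m$ of $\mathcal{U}_y$ and put
$\psi_i=\Psi_y\omega_i$. The minors $q_{ij}=\omega_i\psi_j-
\omega_j\psi_i$ lie in $N$ by Proposition \ref{minor}. Suppose that they
all vanish. From $\omega_1\psi_2=\omega_2\psi_1$ and unique
factorization we get $\psi_1=\lambda\omega_1$ for some
$\lambda\in\mathbb{C}$. Then $q_{1j}=0$ gives $\psi_j=\lambda\omega_j$
for all $j$, against the choice of $y$.

We may thus assume that $q_{12}\neq0$. If $m\geq3$, then
$$
\omega_1\otimes q_{23}+\omega_2\otimes q_{31}+\omega_3\otimes q_{12}
$$
is a non-zero element of $U\otimes N$ which maps to zero in
$\Sym^3U$.\qed\\

\noindent \textbf{Remark.} Lemma \ref{volume} computes the variation of
a harmonic volume in the sense of Harris \cite{Ha}. When
$\xi\omega=\xi\omega'=0$, the form $\beta$ is a sum of adjoint forms as
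introduced by Collino and Pirola \cite{CP}. The functions $\Phi$ allow
us to dispense with this condition on $\xi$.

\section{Examples}
\label{examples}

The curves which make our bounds sharp come from the classical conic
bundles on a cubic threefold $Y$. We take $Y$ very general. It then has
no Eckardt points, so the lines through any $p\in Y$ form a scheme of
length six, the intersection of a conic and a cubic in
$\mathbb{P}(T_pY)$.

The planes through a line $\ell\subset Y$ are parametrized by
$\mathbb{P}^2$, and each meets $Y$ in $\ell$ and a conic. The singular
conics lie over a quintic $\Sigma_\ell\subset\mathbb{P}^2$, defined by
the determinant of a symmetric $3\times3$ matrix. At most one plane cuts
out $3\ell$, since otherwise the Gauss map of $Y$ would contract $\ell$.
Any other line lies in at most one plane through $\ell$. So each
component of $\Sigma_\ell$ gives infinitely many lines meeting $\ell$.

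By \cite{CG} there exist lines of the {\it second type} on $Y$. In other
words, there is a plane $\Pi$ which cuts out a divisor $2\ell+\ell'$. We
fix one.

\begin{example}
\label{tetragonal} \textbf{(Tetragonal curves)} These are the curves of
\cite{GK}. Let $D$ be the normalization of a curve on $F$ whose points
are lines meeting $\ell$. The point of intersection defines a
non-constant map $D\rightarrow\ell$. Let $p\in\ell$. In affine
coordinates on $\Pi$ centered at $p$, the quadratic and the cubic part
of the equation of $Y$ are both divisible by the square of the equation
of $\ell$. So $\ell$ counts at least twice among the six lines through
$p$, and $D\rightarrow\ell$ has degree at most four. Hence $u(D)$ is a
curve of gonality at most four on $J(Y)$.
\end{example}

\begin{example}
\label{trigonal} \textbf{(Singular quintics)} The conic residual to
$\ell'$ in $\Pi$ has rank one, so $\Sigma_{\ell'}$ is singular at the
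corresponding point. An irreducible component $\Sigma$ of
$\Sigma_{\ell'}$ is thus a singular quintic or has degree at most four.
In both cases its gonality is at most three. The conics $\ell_1+\ell_2$
over the points of $\Sigma$ are rationally equivalent on $Y$, so
$u(\ell_1)+u(\ell_2)$ is constant. After a translation of $u$ this
constant is zero. Sending a conic to $\pm u(\ell_1)$, we get a
non-constant rational map from $\Sigma$ to $J(Y)/\pm1$.
\end{example}

\section{Curves of least gonality}
\label{gonality}

We can now show that the curves of the last section cannot be improved
upon.

\begin{theorem}
\label{main} Let $Y$ be a very general cubic threefold.
\begin{itemize}
\item[i)] An effective zero-cycle of degree at most three on $J(Y)$ is
rationally equivalent to only countably many effective zero-cycles.
This fails in degree four.
\item[ii)] The least gonality of a curve on $J(Y)$ is four. In
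particular $J(Y)$ is not an isogeny factor of the Jacobian of a trigonal
curve of any genus.
\item[iii)] The least gonality of a curve on $J(Y)/\pm1$ is three.
\end{itemize}
\end{theorem}

\proof Write $A=J(Y)$. By Proposition \ref{syzygy} and Theorem
\ref{matrix}, every $f:C\rightarrow A^k$ of constant class satisfies
\begin{equation}
\label{two} m(f)\leq2\,.
\end{equation}

The effective zero-cycles of degree $k$ in a given class form a
countable union of closed subvarieties of $\Sym^kA$ (cf.\ \cite{Vo1},
vol.\ II, Lemma 10.7). If this set is uncountable, it contains a curve.
Normalizing a curve in $A^k$ above it, we obtain a map
$f:C\rightarrow A^k$ of constant class. Now \eqref{rank} and \eqref{two}
give $6-k\leq2$, that is, $k\geq4$.

On a curve of gonality $k$ on $A$, the fibers of a pencil of degree $k$
give uncountably many rationally equivalent zero-cycles. So $k\geq4$,
and equality holds in Example \ref{tetragonal}. This proves i) and the
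first part of ii). For the second part, note that a surjection
$J(D)\rightarrow A$ is non-constant on $D$.

Suppose that $A/\pm1$ contains a curve of gonality at most two. Its
normalization has a map of degree two to $\mathbb{P}^1$, whose fibers
define a non-constant morphism $\mathbb{P}^1\rightarrow\Sym^2(A/\pm1)$.
On a suitable covering $C\rightarrow\mathbb{P}^1$ this lifts to a
non-constant map $(f_1,f_2):C\rightarrow A^2$. Put
$f=(f_1,-f_1,f_2,-f_2)$. The induced map $C\rightarrow\Sym^4A$ factors
through $\mathbb{P}^1$, so $f$ has constant class. But $\mathcal{U}$ is
the kernel of a map to $K_C^{\oplus2}$, whence $m(f)\geq3$. This
contradicts \eqref{two}. Together with Example \ref{trigonal} we obtain
iii).\qed

\begin{corollary}
\label{primitive} Let $D$ be the normalization of a curve on $J(Y)$,
with $Y$ very general. Then every covering $D\rightarrow\mathbb{P}^1$ of
degree four has monodromy group $A_4$ or $S_4$. In particular $D$ is not
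bielliptic.
\end{corollary}

\proof The other transitive subgroups of $S_4$ are imprimitive. If one
of them occurs, the covering is a composite of double coverings
$D\rightarrow D'\rightarrow\mathbb{P}^1$. Let $j$ be the involution of
$D$ over $D'$ and let $g:D\rightarrow J(Y)$ be the given map. Then
$g+g\circ j$ factors through $D'$, so it is constant by Theorem
\ref{main} ii). After a translation of $g$ it is zero. Hence $g$ induces
a non-constant map $D'\rightarrow J(Y)/\pm1$, contradicting Theorem
\ref{main} iii).\qed\\

\noindent \textbf{Comparison with earlier results.} Naranjo and Pirola
show in \cite{NP} that the very general member of a family of
principally polarized abelian $n$-folds, $n\geq3$, with at least $2n$
moduli is not dominated by a hyperelliptic Jacobian. Their proof, too,
produces quadrics in the conormal space, from forms which vanish on a
fiber of the hyperelliptic pencil. The operator $\Psi$ extends this
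device to arbitrary curves of rationally equivalent zero-cycles. Cubic
threefolds have 10 moduli, so their bound just excludes hyperelliptic
curves on $J(Y)$. No bound on the number of moduli can exclude trigonal
curves, because the trigonal Jacobians of dimension five have 11 moduli.
What separates the two families is the linear syzygy of Theorem
\ref{matrix}.

Gounelas and Kouvidakis prove in \cite{GK} that the general member of a
family of curves covering the Fano surface has gonality at least four.
Since $u:F\rightarrow J(Y)$ is finite, Theorem \ref{main} removes the
assumption that the curves move.

\begin{corollary}
\label{fano} On the Fano surface of a very general cubic threefold every
curve has gonality at least four, and every effective zero-cycle of
degree at most three is rationally equivalent to only countably many
effective zero-cycles.\qed
\end{corollary}

\end{document}
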